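# Dominance of prescribed roots for delay-differential equations of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta(s)=P(s)+Q(s)e^{-\tau s}$ be real, with $\deg P=n\ge m=\deg Q$. Boussaada, Mazanti and Niculescu proved that a root of the maximal multiplicity $n+m+1$ is dominant. We prove that *any* $n+m+1$ real roots dominate the rest of the spectrum, which lies at least $(n-m)/\tau$ to the left of the largest of them. This establishes the coexistent-real-roots-induced-dominancy property in every order. For retarded equations, $n+m$ real roots already force the rightmost root to be real, and this number is optimal. We also determine exactly when a root of multiplicity $n+m$ is dominant. Finally, we prove dominance for complex roots prescribed in an explicit horizontal strip when $m<n$. The strip is the widest possible when $n-m\ge6$.

## 1. Introduction

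The characteristic function of a scalar linear equation with one delay $\tau>0$ is
$$
\Delta(s)=P(s)+Q(s)e^{-\tau s},\qquad P(s)=s^n+\sum_{k<n}a_ks^k,\qquad Q(s)=\sum_{k\le m}\alpha_ks^k .
$$
Throughout, the coefficients are real, $\alpha_m\neq0$, $n\ge1$ and $0\le m\le n$. Put
$$
d=n-m,\qquad \Sigma_\tau=\{s\in\mathbb C:|\Im s|<\pi/\tau\}.
$$
The equation is *retarded* if $d\ge1$ and *neutral* if $d=0$. Roots are counted with multiplicity. A root is *dominant* if no root has a larger real part. Its real part is then the exponential growth rate of the equation.

The function $\Delta$ has $n+m+1$ free coefficients. Any conjugation-invariant list of $n+m+1$ points of $\Sigma_\tau$ can be prescribed as roots, in exactly one way (Section 2). But $\Delta$ has infinitely many other roots. The basic question of partial pole placement is whether they stay to the left of the prescribed ones.

### Previous results

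* **One root of multiplicity $n+m+1$.** It is dominant for all $m\le n$, by Boussaada, Mazanti and Niculescu [1], following the case $m=n-1$ in [2]. This is *generic multiplicity-induced-dominancy*. The proof uses Kummer functions and needs all the prescribed roots to coincide.
* **Distinct real roots.** Dominance of the largest of $n+m+1$ real roots is called *coexistent-real-roots-induced-dominancy* (CRRID). It is known for $m=0$ [3, 4], for $n=m=1$ [5, 6], and for equally spaced roots of second-order equations [7]. To my knowledge the general case was open.
* **Lower multiplicities.** Explicit results exist in low order [6, 8]. In general order, dominance conditions are obtained in [9, 10] from linear combinations of Kummer functions. I know of no earlier explicit necessary and sufficient criterion for multiplicity $n+m$ in general order.
* **Complex roots.** For $(n,m)=(2,1)$, a conjugate pair of double roots is dominant [11]. The extension to higher order is raised in that paper.

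### New results

**Theorem A (real roots).** *Suppose $\Delta$ has real roots $s_1\ge\dots\ge s_{n+m+1}$. Then every other root $z$ satisfies*
$$
\Re z\le \min_{0\le i\le d}\Big(s_{i+1}-\frac{d-i}{\tau}\Big).
$$
*In particular $s_1$ is dominant, $\Re z\le s_1-d/\tau$, and $\Re z\le s_{d+1}$. If $d=0$ and the $s_j$ are not all equal, then $s_{2n+1}<\Re z<s_1$.*

This proves CRRID for all $n$ and $m$. When the $s_j$ coincide it gives the dominance theorem of [1], which we do not use.

**Theorem B (one root fewer).**

**(a)** *Let $d\ge1$. If $\Delta$ has at least $n+m$ real roots and $s_1$ is the largest, then every non-real root satisfies $\Re z<s_1-(d-1)/\tau$.*

**(b)** *A real root $s_0$ of multiplicity at least $n+m$ is dominant if and only if*
$$
s_0\ge-\frac{a_{n-1}}n-\frac{m+1}\tau\quad(\text{when } d\ge1),\qquad\qquad |\alpha_n|\le e^{\tau s_0}\quad(\text{when } d=0).
$$

For $|y|t<\pi$ put $\delta(y,t)=1/t-y\cot(yt)$, with $\delta(0,t)=0$. This function is nonnegative and nondecreasing in $|y|$ and in $t$. For $d\geq1$ let $\theta_d\in[\pi/2,\pi)$ solve $\theta\cot\theta=1-d$. Thus $\theta_1=\pi/2$ and $\theta_2\approx2.03$.

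**Theorem C (complex roots).** *Let $s_1,\dots,s_{n+m+1}$ be a conjugation-invariant list of roots of $\Delta$. Put $\sigma=\max_j\Re s_j$, and let $z$ be any other root.*

**(a)** *If all $s_j\in\Sigma_\tau$, then*
$$
\Re z\le\max_j\big(\Re s_j+\delta(\Im s_j,\tau)\big)-\frac d\tau ,
$$
*with strict inequality if $d\ge1$. In particular, $\Re z<\sigma$ if $d\ge1$ and all $|\Im s_j|\le\theta_d/\tau$.*

**(b)** *If $d\ge6$ and all $s_j\in\Sigma_\tau$, then $\Re z<\sigma$.*

**(c)** *Let $d=1$ and $\Re s_j=\sigma$ for all $j$. If all $s_j\in\Sigma_\tau$, or if each point occurs in the list an even number of times, then $\Re z<\sigma$.*

By (c), for even $n$ and $m=n-1$, a conjugate pair of multiplicity $n$ is dominant at every frequency. This answers the question of [11] in all even orders.

**Proposition D (sharpness).** *Fix $n$ and $m$.*

**(a)** *If $m\ge1$, the bound $\Re z\le s_{d+1}$ in Theorem A cannot be replaced by $\Re z\le s_{d+2}$.*

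**(b)** *There are equations with exactly $n+m-1$ real roots and no dominant real root.*

**(c)** *For every $\theta>\pi$ there is an equation with a conjugation-invariant list of $n+m+1$ roots in $|\Im s|<\theta/\tau$, none of which is dominant.*

So the strip in Theorem C(b) is optimal. I expect dominance to hold in all of $\Sigma_\tau$ for $0\le d\le5$ too, but I have not proved this. For those $d$ and non-real prescribed roots, the results here are C(a) and C(c).

### Method

We fix the prescribed roots and let the delay $t$ run from $0$ to $\tau$. The interpolating quasipolynomial solves a second-order differential equation in $t$. An energy identity then shows that the real part of every other root is an average of a single function $b(t)$. We bound $b(t)$ by expressing it as a weighted sum of the prescribed roots.

Several ingredients have classical origins. Equations (2.2) are the Lax pair of the Toda lattice [12], and (3.2) is a Darboux–Geronimus transformation. Lemma 1 is in the spirit of Hille's Green transform [13], applied here in the delay variable. Section 6 uses a Krein system [14]. All the identities we need are derived below. The only nonelementary result we quote is the Pólya–Szegő bound.

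## 2. A differential equation in the delay

For $t>0$ and integers $k,l\ge-1$, let $\mathcal E_{k,l}$ be the space of functions $p(s)+q(s)e^{-ts}$, where $p,q$ are complex polynomials with $\deg p\le k$ and $\deg q\le l$. Its dimension is $k+l+2$.

The Pólya–Szegő bound ([15, Part Three, Problem 206.2]; see also [1, Proposition 2.1]) states that a nonzero element has at most $k+l+1+tH/(2\pi)$ zeros in a closed horizontal strip of height $H$. Hence:

> **(PS)** A nonzero element of $\mathcal E_{k,l}$ has at most $k+l+1$ zeros in $\Sigma_t$.

Let $S=(s_1,\dots,s_N)$ be a list of points of $\Sigma_t$, called *nodes*, with repetitions allowed. Put $\omega(s)=\prod_j(s-s_j)$. A function *vanishes on $S$* if its quotient by $\omega$ is entire. We call $S$ *symmetric* if it is invariant under conjugation.

Let $0\le k\le N$. By (PS), interpolation on $S$ from the $N$-dimensional space $\mathcal E_{k-1,N-1-k}$ is uniquely solvable. So there is a unique
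$$
\psi_k\in s^k+\mathcal E_{k-1,N-1-k}\quad\text{vanishing on }S .
$$
Put $\phi_k=\psi_k/\omega$. For $k<N$, let $h_k$ be the coefficient of $s^{N-1-k}e^{-ts}$ in $\psi_k$. By (PS), $\phi_k$ has no zero in $\Sigma_t$, and $h_k\ne0$. Note that $\psi_N=\omega$. We set
$$
h_N=0,\qquad \psi_{-1}=\omega e^{-ts},\qquad \phi_{-1}=e^{-ts},\qquad h_{-1}=1.
$$

The interpolation conditions can be written as $\oint\psi_k(s)s^j\omega(s)^{-1}ds=0$ for $0\le j<N$. Hence all these quantities are holomorphic in the nodes and real-analytic in $t$, including where nodes coincide. If $S$ is symmetric, $\psi_k$ has real coefficients. Uniqueness also gives, for real $a$,
$$
\begin{gathered}
\phi_k(s;S,t)=t^{N-k}\phi_k(ts;tS,1),\qquad h_k(S,t)=t^{N-1-2k}h_k(tS,1),\\
h_k(S+a,t)=e^{at}h_k(S,t).
\end{gathered}\tag{2.1}
$$
The factors $\phi_k(ts;tS,1)$ and, for $k<N$, $h_k(tS,1)$ are analytic and nonzero at $t=0$.

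A dot denotes $\partial/\partial t$ with $S$ fixed. Define $b_k=\dot h_k/h_k$ for $0\le k<N$, and $c_k=-h_k/h_{k-1}$ for $0\le k\le N$. Then
$$
\dot\psi_k=c_k\psi_{k-1}\quad(0\le k\le N),\qquad \psi_{k+1}=\dot\psi_k+(s-b_k)\psi_k\quad(0\le k<N).\tag{2.2}
$$
Indeed, comparing leading coefficients shows that the differences of the two sides lie in $\mathcal E_{k-1,N-1-k}$ and $\mathcal E_{k,N-2-k}$ respectively. They vanish on $S$, so they are zero by (PS). The $\phi_k$ satisfy the same equations.

**Lemma 1.** *Let $S\subset\Sigma_\tau$ be symmetric, $0\le k<N$, and $z\notin\mathbb R$.*

*(i) If $\phi_k(z;S,\tau)=0$, then $\Re z$ is an average of $b_k(t)$ over $0<t<\tau$, with a weight that is positive almost everywhere.*

*(ii) If $(\phi_{k+1}+\lambda\phi_k)(z;S,\tau)=0$ for some real $\lambda$, then $\Re z<\sup_{0<t\le\tau}b_k(t)$.*

*Proof.* Put $u(t)=e^{zt/2}|h_k|^{-1/2}\phi_k(z;S,t)$ for $0<t\le\tau$. By (2.2),
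$$
\ddot\phi_k+(z-b_k)\dot\phi_k=(c_{k+1}+\dot b_k)\phi_k,
$$
and therefore
$$
\ddot u=\Big(\tfrac14(z-b_k)^2+c_{k+1}+\tfrac12\dot b_k\Big)u .
$$
The functions $b_k$ and $c_{k+1}$ are real. By (2.1), $u$ is $t^{(N+1)/2}$ times a function analytic and nonzero at $0$. So $u$ has isolated zeros, and $\bar u\dot u$ and $b_k|u|^2$ are $O(t^N)$. Multiply the equation by $\bar u$, integrate, and take imaginary parts:
$$
\Im(\bar u\dot u)(\tau)=\frac{\Im z}{2}\int_0^\tau(\Re z-b_k)\,|u|^2\,dt .
$$
In case (i), $u(\tau)=0$, which gives the claim.

In case (ii), (2.2) gives $\dot u=-\big(\lambda+\frac12(z-b_k)\big)u$ at $t=\tau$. Since $u\not\equiv0$, this forces $u(\tau)\ne0$. The integral then equals $-|u(\tau)|^2<0$. ∎

## 3. Dependence on the nodes

For $0\le k<N$ and a node $\zeta$ of $S$, let $J_k(\zeta)=h_k^{-1}\,\partial h_k/\partial\zeta$, with the other nodes held fixed. Differentiating (2.1) gives
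$$
\sum_{j}J_k(s_j)=t,\qquad t\,b_k=N-1-2k+\sum_js_jJ_k(s_j).\tag{3.1}
$$
We now estimate the weights $J_k$.

Fix a node $\zeta$, and let $T$ be $S$ with one copy of $\zeta$ removed. Quantities attached to $T$ carry a superscript $T$. Put $f_k=\phi_k^T(\zeta)$ for $-1\le k\le N-1$. These numbers are nonzero, with $f_{-1}=e^{-t\zeta}$ and $f_{N-1}=1$. Define
$$
\epsilon_k=\dot f_k/f_k\quad(0\le k<N),\qquad \rho_k=f_k/f_{k-1}\quad(1\le k<N),\qquad\rho_0=0 .
$$
By uniqueness, for $0\le k<N$,
$$
\psi_k=\psi_k^T-\frac{f_k}{f_{k-1}}\,\psi^T_{k-1}.\tag{3.2}
$$
Comparing coefficients, and using (2.2) for $T$, we obtain
$$
h_k=-\frac{f_k}{f_{k-1}}h^T_{k-1},\qquad \epsilon_k=\frac{h_k^T}{h_k},\tag{3.3}
$$
$$
\rho_k=\epsilon_{k-1}+\zeta-b^T_{k-1}\qquad(k\ge1).\tag{3.4}
$$
Take the logarithmic $t$-derivative of the first identity in (3.3), and use (3.4) when $k\geq1$. This gives
$$
b_k=\zeta+\epsilon_k-\rho_k\qquad(0\le k<N).\tag{3.5}
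$$
By (2.1) and (3.5), as $t\to0$,
$$
\epsilon_k=\frac{N-1-k}{t}+O(1),\qquad\rho_k=\frac kt+O(1),\qquad J_k=O(t).\tag{3.6}
$$

Quantities attached to $T$ do not depend on the variable $\zeta$. So (3.3) gives $\partial_\zeta\rho_k=\rho_kJ_k$ and $\partial_\zeta\epsilon_k=-\epsilon_kJ_k$. Differentiating (3.5) in $\zeta$ yields
$$
\dot J_k=1-\Lambda_kJ_k,\qquad\text{where }\Lambda_k=\rho_k+\epsilon_k .
$$
In view of (3.6), the solution is
$$
J_k(t)=\int_0^t\exp\Big(-\int_v^t\Lambda_k\Big)\,dv .\tag{3.7}
$$

For the rest of this section $S$ is symmetric. Conjugate nodes then have conjugate weights.

**Lemma 2 (real nodes).** *If $\zeta$ is real, then $J_k>0$. If also $k\ge1$, then $(\zeta-b_{k-1}^T)J_k<1$.*

*Proof.* Here $\Lambda_k$ is real, so $J_k>0$ by (3.7). Let $k\ge1$. The function $\epsilon_{k-1}$ never vanishes by (3.3), so it is positive by (3.6). Differentiating (3.4) in $\zeta$ gives $\rho_kJ_k=1-\epsilon_{k-1}J_{k-1}<1$. Hence $(\zeta-b^T_{k-1})J_k=(\rho_k-\epsilon_{k-1})J_k<1$. ∎

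Now let $\zeta=x+iy$ with $y>0$. For $1\le k<N$, let $\vartheta_k(t)$ be the continuous argument of $\rho_k$ that tends to $0$ as $t\to0$.

**Lemma 3 (angles).** *We have $0<\vartheta_k\le yt$ and $\dot\vartheta_k\le y$. There are functions $A_k(t)\in[0,1]$, with $A_0=0$ and $A_{N-1}=1$, such that*
$$
\rho_k=yA_k(\cot\vartheta_k+i),\qquad\epsilon_k=y(1-A_k)(\cot\vartheta_{k+1}-i).\tag{3.8}
$$
*The expressions for $\rho_0$ and $\epsilon_{N-1}$ are read as $0$. In particular, $|\Im\Lambda_k|\le y$ and $\Re\Lambda_k\ge y\cot(yt)$.*

*Proof.* Let $1\le k<N$. We first show that $\rho_k=-h_k/h^T_{k-1}$ is never real. Otherwise $h^T_{k-1}$ is real, and
$$
\psi^T_{k-1}(s)-\overline{\psi^T_{k-1}(\bar s)}\in\mathcal E_{k-2,N-2-k}.
$$
This difference vanishes on the $N-2$ nodes left after removing $\zeta$ and $\bar\zeta$ from $S$, so it is zero by (PS). Then $\psi^T_{k-1}$ vanishes on $T$ and on $\bar T$, hence on $S$. This contradicts $f_{k-1}\ne0$.

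The function $h_{k-1}(\,\cdot\,,1)$ of $N-1$ nodes is invariant under permutations. By the translation rule in (2.1), each of its logarithmic partial derivatives at the origin equals $1/(N-1)$. The sum of the nodes of $T$ has imaginary part $-y$. Therefore $\vartheta_k=yt/(N-1)+O(t^2)$. Since $\rho_k$ is never real, $0<\vartheta_k<\pi$ throughout.

Next, $\rho_1\cdots\rho_{N-1}=1/f_0=-e^{t\zeta}/h_0$, and $h_0$ is real. By continuity $\sum_k\vartheta_k=yt$, so $\vartheta_k\le yt$.

For $0\le k\le N-2$, the product $\epsilon_k\rho_{k+1}=-h_{k+1}/h_k$ is real and nonzero, hence positive by (3.6). So $\arg\epsilon_k=-\vartheta_{k+1}$. Since $b_k$ is real, (3.5) gives $\Im\rho_k-\Im\epsilon_k=y$. This proves (3.8), with $A_k=\Im\rho_k/y$. Finally,
$$
\dot\vartheta_k=\Im(\epsilon_k-\epsilon_{k-1})=y(A_k-A_{k-1})\le y.\qquad∎
$$

We will twice use Chebyshev's integral inequality in the following form. If $W$ and $w$ are positive on an interval, and $W/w$ and $F$ are nondecreasing, then
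$$
\int w\cdot\int WF\ \ge\ \int W\cdot\int wF.\tag{3.9}
$$

**Lemma 4 (non-real nodes).** *We have $y\,|\Im J_k|\le\delta(y,t)\,\Re J_k$. In particular $\Re J_k\ge0$.*

*Proof.* Put $\theta=yt\in(0,\pi)$ and $K=1/\theta-\cot\theta=\delta(y,t)/y>0$. By (3.7) and Lemma 3,
$$
J_k=\int_0^tW(v)e^{-i\varphi(v)}dv,\qquad W(v)=\exp\Big(-\int_v^t\Re\Lambda_k\Big),\qquad|\varphi(v)|\le y(t-v),\tag{3.10}
$$
and $W(v)/\sin(yv)$ is nondecreasing.

The function $K\cos\varphi-\sin\varphi$ decreases on $(0,\theta)$, because its derivative is $-(K+\cot\varphi)\sin\varphi<0$. Hence
$$
K\,\Re J_k-|\Im J_k|\ge\int_0^tWF,\qquad F(v)=K\cos y(t-v)-\sin y(t-v),
$$
and $F$ is increasing. Moreover,
$$
\int_0^t\sin(yv)F(v)\,dv=\frac{K\theta\sin\theta-(\sin\theta-\theta\cos\theta)}{2y}=0 .
$$
By (3.9), $\int_0^t WF\ge0$. ∎

**Proposition 5.** *If $S\subset\Sigma_t$ is symmetric and $0\le k<N$, then*
$$
b_k(t)\le\max_j\big(\Re s_j+\delta(\Im s_j,t)\big)-\frac{2k+1-N}{t}.
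$$

*Proof.* By Lemmas 2 and 4, $\Re J_k(s_j)\ge0$ and
$$
\Re\big(s_jJ_k(s_j)\big)\le\big(\Re s_j+\delta(\Im s_j,t)\big)\,\Re J_k(s_j).
$$
Take real parts in (3.1). ∎

## 4. Theorems A and C(a), and Theorem B for retarded equations

Suppose $\Delta$ vanishes on a symmetric list $S\subset\Sigma_\tau$ with $N=n+m+1$. Then $\Delta=\psi_n(\,\cdot\,;S,\tau)$ and $2n+1-N=d$. The other roots are the zeros of $\phi_n$. They lie outside $\Sigma_\tau$, so they are non-real. Lemma 1(i) gives:
$$
\text{for every other root } z,\ \ \Re z\text{ is an average of } b_n(t)\text{ over }0<t<\tau.\tag{4.1}
$$

**Proof of Theorem C(a).** The bound for $b_n(t)$ in Proposition 5 is nondecreasing in $t$, and strictly increasing if $d\ge1$. Now apply (4.1). For the last assertion, note that $\delta(y,\tau)\le d/\tau$ when $|y|\tau\le\theta_d$. ∎

**Proof of Theorem A.** We prove the following by induction on $i$. For any real list $s_1\ge\dots\ge s_N$, any $0\le k<N$, and $0\le i\le D:=2k+1-N$,
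$$
b_k(t)\le s_{i+1}-\frac{D-i}{t}\qquad(t>0).\tag{4.2}
$$
For $i=0$ this is Proposition 5.

Let $i\ge1$, so that $k\ge D\ge1$. For $j\le i$, let $T$ be $S$ with $s_j$ removed. The $i$-th largest node of $T$ is $s_{i+1}$, and the pair $(T,k-1)$ has parameter $D-1$. The induction hypothesis gives $b^T_{k-1}\le s_{i+1}$. By Lemma 2,
$$
(s_j-s_{i+1})J_k(s_j)<1\qquad(j\le i).
$$
For $j>i$ the same product is at most $0$. So (3.1) gives
$$
t\,b_k=-D+t\,s_{i+1}+\sum_j(s_j-s_{i+1})J_k(s_j)\le t\,s_{i+1}-(D-i).
$$
This proves (4.2). With $k=n$, (4.1) and (4.2) give the inequality of the theorem.

If $d=0$, then (3.1) and Lemma 2 express $b_n(t)$ as a convex combination of the nodes with strictly positive weights. This gives the last assertion. ∎

**Proof of Theorem B(a).** Let $S$ consist of the $N=n+m$ largest real roots, and put $\lambda=\alpha_m/h_{n-1}(S,\tau)\in\mathbb R$. The function $\Delta-\psi_n-\lambda\psi_{n-1}$ lies in $\mathcal E_{n-1,m-1}$ and vanishes on $S$, so it is zero. By Lemma 1(ii) and Proposition 5 with $k=n-1$, every non-real root satisfies
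$$
\Re z<\sup_{0<t\le\tau}b_{n-1}(t)\le s_1-\frac{d-1}\tau.\qquad∎
$$

**Proof of Theorem B(b) for $d\ge1$.** We have $\partial_s^{m+1}(e^{\tau s}\Delta)=e^{\tau s}G$, where
$$
G=(\partial_s+\tau)^{m+1}P=\tau^{m+1}\Big(s^n+\big(a_{n-1}+\tfrac{n(m+1)}{\tau}\big)s^{n-1}+\cdots\Big).
$$
Since $\Delta$ vanishes to order at least $n+m$ at $s_0$, it follows that
$$
\Delta^{(n+m)}(s_0)=G^{(n-1)}(s_0)=n!\,\tau^{m+1}\Big(s_0+\frac{a_{n-1}}n+\frac{m+1}\tau\Big).
$$
Recall that $\Delta(s)\to+\infty$ as $s\to+\infty$, and that $\Delta$ has at most $n+m+1$ real roots.

If this derivative is negative, $\Delta$ has a real root larger than $s_0$. If it is zero, $s_0$ is the only real root. If it is positive, the number of real roots larger than $s_0$ is even and at most one, hence zero. In the last two cases $s_0$ is dominant by part (a). ∎

## 5. The optimal strip: Theorem C(b)

The bound in Lemma 4 blows up as $yt\to\pi$. When $d\ge6$, the angles $\vartheta_n$ and $\vartheta_{n+1}$ fall behind $yt$ at small times and cannot catch up. This removes the blow-up.

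By (4.1), it suffices to show that $b_n(t)<\sigma$ whenever $S\subset\Sigma_t$. By (2.1), we may assume that this value of the delay is $1$ and that $\sigma=0$. We claim that at delay $1$ every node satisfies
$$
\Re\big(\zeta J_n(\zeta)\big)<6\,\Re J_n(\zeta).\tag{5.1}
$$
Given the claim, (3.1) yields $b_n(1)<-d+6\le0$, as required.

For real nodes (5.1) follows from Lemma 2. By conjugation it remains to treat $\zeta=x+iy$ with $x\le0$ and $0<y<\pi$. Put $t_0=\min(1/2,\,3/|x|)$, with $t_0=1/2$ if $x=0$.

**Step 1: the angles.** Let $l\in\{n,n+1\}$ with $l<N$, and let $0<t\le t_0$. All nodes satisfy $|\Im s_j|\,t<\pi/2$, so $\delta(\Im s_j,t)\le1/t$. Proposition 5 gives $b_l(t)\le-5/t$. Lemma 3 gives $\Re\epsilon_l\ge0$. By (3.5),
$$
\Re\rho_l\ge x+5/t\ge2/t .
$$
Since $\Im\rho_l\le y$, we get $\vartheta_l\le\tan\vartheta_l\le yt/2$. Since $\dot\vartheta_l\le y$, it follows that on all of $(0,1]$,
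$$
\vartheta_l(t)\le y\,\Theta(t),\qquad\Theta(t)=\max(t/2,\ t-t_0/2)<1 .
$$
By (3.8), and because $\theta\cot\theta$ decreases on $(0,\pi)$,
$$
\Re\Lambda_n\ge y\cot(y\Theta)\ge\pi\cot(\pi\Theta)=\dot w/w,
$$
where, with $r_+=\max(r,0)$,
$$
w(t)=\cos\big(\pi(t-t_0)_+\big)-\cos\pi t=\pi\int_0^{t_0}\sin\big(\pi(t-v)_+\big)\,dv .
$$
Indeed, $w=2\sin^2(\pi t/2)$ for $t\le t_0$, and $w=2\sin(\pi t_0/2)\sin\pi(t-t_0/2)$ for $t\ge t_0$. Thus in (3.10), taken at delay $1$, the ratio $W/w$ is nondecreasing.

**Step 2: reduction to an explicit integral.** Put $g(t)=1$ on $[0,\frac12]$ and $g(t)=\sin\pi t$ on $[\frac12,1]$. Since $|\varphi(t)|\le\pi(1-t)$, we have $\cos\varphi\ge-\cos\pi t$ and $|\sin\varphi|\le g$. Hence
$$
6\,\Re J_n-\Re(\zeta J_n)=(6+|x|)\,\Re J_n+y\,\Im J_n\ge\int_0^1WF,
$$
where $F(t)=-(6+|x|)\cos\pi t-\pi g(t)$ is increasing. By (3.9), it suffices to prove $\int_0^1wF>0$. This is the inequality
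$$
(6+|x|)\,I_1>\pi I_2,\tag{5.2}
$$
with
$$
I_1=-\int_0^1w\cos\pi t\,dt=\frac\pi2\int_0^{t_0}(1-v)\sin\pi v\,dv,\qquad I_2=\int_0^1wg\,dt .
$$

**Step 3: verification.** If $t_0=1/2$, then $I_1=\frac12-\frac1{2\pi}$ and $I_2=\frac34-\frac1{2\pi}$. So $6I_1>2>\pi I_2$.

If $t_0<1/2$, then $|x|=3/t_0$. We have
$$
I_2\le\int_0^1w\,dt=t_0+\frac{\sin\pi t_0}{\pi}\le2t_0.
$$
Using $\sin\pi v\ge\pi v(1-v)$ on $[0,\frac12]$, we get
$$
\Big(6+\frac3{t_0}\Big)I_1\ge\frac{\pi^2t_0}2\,(3+6t_0)\Big(\frac12-\frac{2t_0}3+\frac{t_0^2}4\Big)=\frac{\pi^2t_0}{2}\Big(\frac32+t_0-\frac{13}4t_0^2+\frac32t_0^3\Big).
$$
The last cubic is concave on $[0,\frac12]$, with endpoint values $3/2$ and $11/8$. So the right side is at least $\frac{11}{16}\pi^2t_0>2\pi t_0\ge\pi I_2$.

This proves (5.2), hence (5.1) and Theorem C(b). ∎

## 6. Nodes on a vertical line

Let $S$ be a symmetric list of $2n$ points on the imaginary axis. Assume that $S\subset\Sigma_\tau$, or that each point occurs an even number of times.

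*For $0<t\le\tau$, no nonzero element of $\mathcal E_{n-1,n-1}$ vanishes on $S$.* In the first case this is (PS). In the second case write $\omega=\nu^2$, and suppose that $p+qe^{-ts}\in\mathcal E_{n-1,n-1}$ vanishes on $S$. For every polynomial $r$ of degree less than $n$, integration over a large circle gives
$$
\frac1{2\pi i}\oint\frac{p\,r\,e^{ts}}{\nu^2}\,ds=-\frac1{2\pi i}\oint\frac{q\,r}{\nu^2}\,ds=0 .
$$
The left side equals $\int_0^tf(v)g(t-v)\,dv$, where $f$ and $g$ have Laplace transforms $p/\nu$ and $r/\nu$. As $r$ varies, $g$ runs through all solutions of $\nu(\partial_v)g=0$. The roots of $\nu$ are purely imaginary, so $g(v)=\overline{f(t-v)}$ is such a solution. This choice gives $f=0$, and hence $p=q=0$.

Consequently, for $0<t\le\tau$ there is a unique $\psi\in s^n+\mathcal E_{n-1,n-1}$ vanishing on $S$. It has real coefficients and is analytic in $t$. Since $\omega$ is even,
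$$
\psi^*(s):=e^{-ts}\psi(-s)\in(-s)^ne^{-ts}+\mathcal E_{n-1,n-1}
$$
also vanishes on $S$. So does $\dot\psi\in\mathcal E_{n-1,n}$. Hence $\dot\psi=\gamma(t)\psi^*$ with $\gamma$ real. For $\phi=\psi/\omega$ and $\phi^*=\psi^*/\omega$ we obtain
$$
\dot\phi=\gamma\phi^*,\qquad\dot\phi^*=\gamma\phi-s\phi^* .
$$
For small $t$, (2.1) shows that both functions are $t^n$ times a function analytic and nonzero at $t=0$. Since the system is linear, $\phi$ and $\phi^*$ never vanish simultaneously. Integrating the derivative of $|\phi|^2-|\phi^*|^2$ gives, for every $z\in\mathbb C$,
$$
|\phi(z,\tau)|^2-|\phi^*(z,\tau)|^2=2\,\Re z\int_0^\tau|\phi^*(z,t)|^2\,dt,\tag{6.1}
$$
and the integral is positive.

**Proof of Theorem C(c).** Translate so that $\sigma=0$. Then $\Delta=\psi$. If $\phi(z,\tau)=0$, the left side of (6.1) is negative, so $\Re z<0$. ∎

**Proof of Theorem B(b) for $d=0$.** Translate $s_0$ to $0$. This replaces $\alpha_n$ by $\beta=\alpha_ne^{-\tau s_0}$. Let $S$ consist of $2n$ copies of $0$. By uniqueness, $\Delta=\psi+(-1)^n\beta\psi^*$.

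At a root $z\ne0$ we have $|\phi|=|\beta|\,|\phi^*|$, and therefore $\phi^*\ne0$. By (6.1), $\Re z$ has the sign of $\beta^2-1$. Such roots exist, so $0$ is dominant exactly when $|\beta|\le1$. ∎

## 7. Sharpness: Proposition D

We use two perturbations, each with a small $\varepsilon>0$:

* **(R)** Replace $P$ by $(1-\varepsilon s)P$.
* **(L)** Replace $Q$ by $(1+\varepsilon s)Q$.

By Hurwitz's theorem, any given finite set of roots moves arbitrarily little, and sign changes on the real axis persist. Operation (R) raises $n$ by one and reverses the sign of $\Delta$ at $+\infty$. It therefore creates a new sign change to the right of the given roots. We then divide by a constant to make $P$ monic. Likewise, (L) raises $m$ by one and creates a new sign change on the left.

**(a)** Take the neutral equation of order $m$ with prescribed roots $1,0,\dots,0$. By Theorem A it has a non-real root $z$ with $\Re z>0$. Move the $2m$ nodes at $0$ to distinct nearby negative numbers, and then apply (R) $d$ times. The resulting equation has $n+m+1$ real roots, and $s_{d+2}<0<\Re z$ for the perturbed root $z$.

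**(b)** Prescribe any $n+m-1$ real roots, together with a non-real conjugate pair in $\Sigma_\tau$ to their right. By (PS) there is no further real root.

**(c)** By scaling, take $\tau=1$. Choose $\pi<\kappa<\min(\theta,2\pi)$. The function
$$
s-\kappa\cot\kappa+\frac{\kappa}{\sin\kappa}\,e^{-s}
$$
vanishes at $\pm i\kappa$. Its value at $0$ is $\kappa\tan(\kappa/2)<0$, so it changes sign on $(0,\infty)$.

Apply (R) $n-1$ times and (L) $m$ times. We obtain an equation with degrees $(n,m)$ that has $n+m$ distinct real roots and a conjugate pair near $\pm i\kappa$. The largest of these real roots lies strictly to the right of the other $n+m+1$ roots, which form the required list. ∎
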